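\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\half}{\tfrac12}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Leakage-free entangling gates and universal braiding]
{Leakage-free entangling gates and\\ universal braiding of $\SU(2)_k$ anyons}
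\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider qubits encoded in spin $\half$ anyons of the $\SU(2)_k$ theory,
and ask whether a braid can entangle two of them while preserving the
computational subspace exactly. Cui, Tian, Vasquez, Wang \& Wong conjectured
that this cannot happen for an anyon which is universal for braiding. We
disprove the conjecture. If $k\geq 13$, and $k+2$ is divisible by $4$ or
congruent to $\pm 3$ modulo $9$, we construct a braid of six anyons which acts
as a non-trivial controlled phase gate, with no leakage. For $k=13$ a braid
with $24$ crossings is leakage-free and entangling. At all these levels the
leakage-free braids of $2m+2$ anyons give a dense subgroup of $\PU(2^m)$, so
that universal quantum computation without leakage is possible by braiding
alone (this answers a question of Ainsworth \& Slingerland). At infinitely
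many of the levels the same holds for qubits made of four anyons. If on the
other hand $k+2\geq 5$ is prime, no braid of six anyons gives a non-trivial
controlled phase gate.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq 3$ be an integer, and $a$ be the anyon of spin $\half$ in the
$\SU(2)_k$ theory. The braid group $B_n$ acts unitarily on the state space of
$n$ such anyons by the Jones representation. By a theorem of Freedman, Larsen
\& Wang \cite{flw1,flw2}, for $k\neq 4,8$ and $n\geq 3$ the image is dense in
the projective unitary group of each sector of fixed total spin. One says that
$a$ is universal for braiding, and this property is the basis of topological
quantum computation (see \cite{wang} for an account). To run a quantum circuit
one singles out a computational subspace of the state space, which is a tensor
product of qubits. A braid involving anyons of two different qubits will
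usually not preserve this subspace, and this failure is called leakage.

Density implies that leakage can be made as small as one likes, and there are
efficient ways of doing so, both for Fibonacci anyons, which correspond to
$k=3$ \cite{bhzs,xu-wan,reichardt,czb}, and for general $k$ \cite{hbs}. A basic
problem is whether it can be removed altogether. Ainsworth \& Slingerland
\cite{ainsworth-slingerland} showed that it is too restrictive to ask that all
braids be free of leakage. They pointed out that a single leakage-free
entangling braid would be enough, and reported that none had been found in any
model whose one-qudit braiding gates are universal
\cite[Sec.~3.3]{ainsworth-slingerland}. Cui, Tian, Vasquez, Wang \& Wong
\cite{ctvww} searched for such a braid on six Fibonacci anyons and conjectured
that there is none. They expected their findings to extend to $k\geq 5$, and
in \cite[Sec.~5.1]{ctvww} they made a conjecture for arbitrary anyons,
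according to which universality for braiding excludes leakage-free entangling
gates. In this paper we show that the two properties are compatible.

We work with the encoding of \cite{ctvww}, in which two qubits are carried by
six anyons of total spin $0$. The central statement is Theorem
\ref{main-theorem}. It says that if $k\geq 13$, and $k+2$ is divisible by $4$
or congruent to $\pm 3$ modulo $9$, then an explicit pure braid preserves the
computational subspace and acts on it as $\diag(1,1,1,\zeta)$ with
$\zeta\neq 1$, up to an overall phase. The levels in question are
$$
k=13,\ 14,\ 18,\ 19,\ 22,\ 26,\ 28,\ 30,\ 31,\ 34,\ \ldots
$$
and have density $5/12$. Each of them gives a counterexample to the general
conjecture of \cite{ctvww}. For $k=13$ the braid
\begin{equation}\label{short-braid}
\big((\sigma_2\sigma_1^2\sigma_2)^2\sigma_3^{-4}\big)^2
\end{equation}
is leakage-free and entangling, and for $k=14$ we obtain the controlled-$Z$
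gate.

The construction takes place in a subgroup of $B_6$ which acts non-trivially
only on the plane spanned by the state $\ket{11}$ and the non-computational
state. Up to one-qubit gates, this is the subgroup used in
\cite[Sec.~4]{ctvww} to approximate entangling gates. Its projective action on
the plane factors through a triangle group. A relation in the projective image
lifts to a scalar, and this scalar is a controlled phase. The relations of the
triangle group all lift to $1$. We find further relations, which exist only at
suitable roots of unity, and whose lifts are different from $1$.

By cabling our braid we show in Theorem \ref{dense-theorem} that, at the same
levels, the leakage-free braids of $2m+2$ anyons induce a dense group of gates
on $m$ qubits. Every quantum circuit can therefore be approximated efficiently
by a braid with no leakage at all. When $k+2\equiv\pm 6$ modulo $36$ and
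$k\geq 28$, we prove in Theorem \ref{four-anyon-theorem} the corresponding
result for qubits made of four anyons of total spin $0$. For this we use an
exact form of the injection technique of Bonesteel, Hormozi, Zikos \& Simon
\cite{bhzs}.

Some arithmetic condition on the level is needed in Theorem
\ref{main-theorem}. We prove in Theorem \ref{prime-theorem} that if $k+2$ is
prime, a diagonal leakage-free gate on six anyons is never entangling. We do
not decide whether leakage-free entangling gates exist at the levels outside
our list. In particular, our counterexamples do not include the Fibonacci case.

Exact entangling gates for Fibonacci anyons have been obtained by Bigelow \&
Levaillant \cite{bigelow-levaillant} by allowing measurements as well as
braiding. For recent work on braids with small leakage see
\cite{fedin-morozov,long}.

\section{Fusion spaces and encoded qubits}

Throughout the paper $k\geq 3$, and
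$$
r=k+2,\qquad q=e^{2\pi i/r},\qquad s=q+q^{-1}.
$$
The group of $n$-th roots of unity is denoted by $\mu_n$.

\subsection{The Jones representation}

We recall some standard facts (see \cite{jones,wenzl,wang}). The simple objects
of the unitary braided fusion category $\SU(2)_k$ are labelled by the spins
$j=0,\half,\ldots,\frac k2$, and have dimensions
$d_j=\sin((2j+1)\pi/r)/\sin(\pi/r)$. In particular
\begin{equation}\label{dimensions}
d_{1/2}^2=2+s,\qquad d_1=1+s,\qquad d_{3/2}=s\,d_{1/2}.
\end{equation}
Let $\one$ and $a$ be the objects of spin $0$ and $\half$. We write $\id_n$
for the identity of $a^{\otimes n}$, and fix an isometry
$\iota:\one\to a\otimes a$. The {\bf fusion space} of $n$ anyons of total spin
$0$ is
$$
V_n=\Hom(\one,a^{\otimes n}).
$$
It has an orthonormal {\bf path basis}, indexed by the sequences of spins
$(j_0,\ldots,j_n)$ with $j_0=j_n=0$ and $|j_i-j_{i-1}|=\half$. Here $j_i$ is
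the total spin of the first $i$ anyons, and also that of the last $n-i$.

Let $E_i$ be the orthogonal projection of $V_n$ onto the states in which the
anyons $i$ and $i+1$ have total spin $0$. It annihilates a path unless
$j_{i-1}=j_{i+1}$, and changes only the entry $j_i$. For a suitable choice of
phases in the basis, if $j_{i-1}=j_{i+1}=j$, its matrix coefficient between
$j_i=j'$ and $j_i=j''$ is
\begin{equation}\label{path-formula}
\frac{\sqrt{d_{j'}d_{j''}}}{d_{1/2}\,d_j}.
\end{equation}
The braiding defines an action of $B_n$ on $V_n$. After multiplying the
standard generators $\sigma_i$ by a common phase, it is given by
\begin{equation}\label{jones-rep}
\rho(\sigma_i)=E_i-q(\Id-E_i).
\end{equation}
This is the {\bf Jones representation}. The normalisation changes the action of
each braid only by an overall phase.

\subsection{Cabling}

Let $\gamma\in B_n$ be a pure braid and $n_1,\ldots,n_n$ be positive integers.
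The {\bf cable} $\widehat\gamma$ is the braid obtained by replacing the $i$-th
strand of $\gamma$ by $n_i$ parallel strands. Naturality of the braiding gives
\begin{equation}\label{cabling}
\rho(\widehat\gamma)\big((f_1\otimes\cdots\otimes f_n)\circ\psi\big)
=c\,(f_1\otimes\cdots\otimes f_n)\circ\big(\rho(\gamma)\psi\big)
\end{equation}
for all $\psi\in V_n$ and all morphisms $f_i:a\to a^{\otimes n_i}$. The phase
$c$ comes from the normalisation (\ref{jones-rep}), and is independent of
$\psi$ and of the $f_i$.

\subsection{Two qubits on six anyons}\label{six-anyons}

A {\bf qubit} is the two-dimensional space $H=\Hom(a,a^{\otimes 3})$. It has an
orthonormal basis $h_0,h_1$ labelled by the total spin of the first two anyons,
and another one, $h_0',h_1'$, labelled by that of the last two. The map
$h\otimes h'\mapsto (h\otimes h')\circ\iota$ identifies $H\otimes H$ with a
subspace $W\subset V_6$, called the {\bf computational subspace}.

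A braid $\gamma\in B_6$ is {\bf leakage-free} if $\rho(\gamma)W=W$. It is
moreover {\bf entangling} if it sends some product vector of $H\otimes H$ to a
vector which is not a product.

The path basis of $V_6$ consists of the five vectors
$$
\ket{xy}=(0,\half,x,\half,y,\half,0),\quad x,y\in\{0,1\},
\qquad
\nu=(0,\half,1,\tfrac32,1,\half,0).
$$
Up to a phase, $\ket{xy}$ is the image of $h_x\otimes h_y'$. Thus the
$\ket{xy}$ span $W$, and $V_6=W\oplus\C\nu$. The {\bf controlled phase gate}
$Z(\zeta)$ is the operator $\diag(1,1,1,\zeta)$ in the basis
$\ket{00},\ket{01},\ket{10},\ket{11}$. It is entangling for $\zeta\neq 1$, since
it takes $(h_0+h_1)\otimes(h_0'+h_1')$ to a tensor whose matrix of coefficients
has determinant $\zeta-1$.

We now write out the projections $E_i$ on $V_6$, using (\ref{dimensions}) and
(\ref{path-formula}). Put
\begin{equation}\label{small-projections}
e_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
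e_2=\frac1{2+s}\begin{pmatrix}1&\sqrt{1+s}\\ \sqrt{1+s}&1+s\end{pmatrix}.
\end{equation}
The operators $E_1,E_2,E_4,E_5$ annihilate $\nu$, and in the basis $\ket{xy}$
of $W$ they are
\begin{equation}\label{local-projections}
E_1=e_1\otimes\Id,\quad E_2=e_2\otimes\Id,\quad
E_4=\Id\otimes e_2,\quad E_5=\Id\otimes e_1.
\end{equation}
The operator $E_3$ fixes $\ket{00}$, annihilates $\ket{01}$ and $\ket{10}$, and
preserves the plane $L$ with basis $\ket{11},\nu$, where
\begin{equation}\label{middle-projection}
E_3|_L=\frac1{1+s}\begin{pmatrix}1&\sqrt s\\ \sqrt s&s\end{pmatrix}.
\end{equation}

\section{Controlled phase gates on six anyons}

In this section all braids belong to $B_6$, and $L\subset V_6$ is the plane
defined in Section \ref{six-anyons}. Its orthogonal complement $L^\perp$ is
spanned by $\ket{00}$, $\ket{01}$ and $\ket{10}$.

\subsection{Reduction to a plane}

Let $P$ be the orthogonal projection of $L$ onto $\C\nu$, and let
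$Q=\Id-E_3|_L$. Both have rank one, and by (\ref{middle-projection})
\begin{equation}\label{angle}
\tr(PQ)=\frac1{1+s}.
\end{equation}
Define two homomorphisms $A,B:\C^*\to\GL(L)$ by
$$
A(u)=\Id+(u-1)P,\qquad B(v)=v^{-2}\big(\Id+(v-1)Q\big),
$$
and consider the braids
$$
\alpha=(\sigma_1\sigma_2)^3,\qquad \beta=\sigma_3\sigma_1^{-1}\sigma_5^{-1}.
$$

\begin{proposition}\label{plane}
With respect to the decomposition $V_6=L^\perp\oplus L$,
$$
q^{-3}\rho(\alpha)=\Id\oplus A(q^3),\qquad \rho(\beta)=\Id\oplus B(-q).
$$
\end{proposition}

\begin{proof}
The braids $\sigma_1$ and $\sigma_2$ multiply $\nu$ by $-q$, so that
$\rho(\alpha)\nu=q^6\nu$. On $W$ they act through the first factor, by the
matrices $(1+q)e_i-q\Id$. Since $\tr(e_1e_2)=1/(2+s)=q/(1+q)^2$, the product of
these two matrices has trace
$$
q-2q(1+q)+2q^2=-q,
$$
and its determinant is $q^2$. Its characteristic polynomial is therefore
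\begin{equation}\label{char-poly}
T^2+qT+q^2,
\end{equation}
which divides $T^3-q^3$. Hence $\rho(\alpha)$ is the scalar $q^3$ on $W$, and
the first formula follows.

The braid $\sigma_1\sigma_5$ multiplies $\ket{xy}$ by $(-q)^{x+y}$ and $\nu$ by
$(-q)^2$. The braid $\sigma_3$ fixes $\ket{00}$, multiplies $\ket{01}$ and
$\ket{10}$ by $-q$, and acts on $L$ as $\Id+(-q-1)Q$. Dividing gives the second
formula.
\end{proof}

Let $G\subset\U(L)$ be the group generated by $A(q^3)$ and $B(-q)$. Controlled
phase gates arise from the scalars in $G$.

\begin{proposition}\label{scalar-to-gate}
Suppose that $g^2=\zeta\Id$ for some $g\in G$. Then there is a pure
leakage-free braid which acts on $W$ as $Z(\zeta)$, up to an overall phase.
\end{proposition}

\begin{proof}
Write $g$ as a word in $A(q^3)$ and $B(-q)$, and let $\gamma$ be the same word
in $\alpha$ and $\beta$. By Proposition \ref{plane}, $\rho(\gamma^2)$ is a power
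of $q$ times the operator which is the identity on $L^\perp$ and $\zeta\Id$ on
$L$. This operator preserves $W$ and restricts to $Z(\zeta)$. Since $\alpha$ is
pure and the permutation defined by $\beta$ has order two, $\gamma^2$ is pure.
\end{proof}

\subsection{Elements of trace zero}

The next identities hold in $\GL(L)$ at every level. Whether their factors
belong to $G$ will depend on $r$.

\begin{proposition}\label{identities}
Let $\omega$ be either primitive cube root of unity. Then
\begin{align}
\big(A(q^3)B(-q)\big)^2&=\Id,\label{first}\\
\big(A(-q)B(q^3)\big)^2&=q^{-8}\Id,\label{second}\\
\big(A(\omega^{-1}q)B(\omega q)\big)^2&=-\omega^{-1}q^{-2}\Id.\label{third}
\end{align}
\end{proposition}

\begin{proof}
The determinant of $A(u)B(v)$ is $uv^{-3}$. By (\ref{angle}),
$$
v^2\tr\big(A(u)B(v)\big)=u+v+\frac{(u-1)(v-1)}{1+s}
=\frac{1+uv+(u+v)s}{1+s}.
$$
The Cayley--Hamilton theorem now shows that $(A(u)B(v))^2=-uv^{-3}\Id$ whenever
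\begin{equation}\label{trace-zero}
1+uv+(u+v)(q+q^{-1})=0.
\end{equation}
For $(u,v)=(q^3,-q)$ and for $(u,v)=(-q,q^3)$, the left hand side of
(\ref{trace-zero}) is
$$
1-q^4+(q^3-q)(q+q^{-1})=0.
$$
For $(u,v)=(\omega^{-1}q,\omega q)$ we have $u+v=-q$, and it is
$$
1+q^2-q(q+q^{-1})=0.
$$
The three values of $-uv^{-3}$ are $1$, $q^{-8}$ and $-\omega^{-1}q^{-2}$.
\end{proof}

\subsection{Scalars in the group $G$}

We call the level $k$ {\bf admissible} if $r=k+2\geq 15$, and either $4$
divides $r$ or $r\equiv\pm3 \pmod 9$.

\begin{proposition}\label{scalars}
If $k$ is admissible, there exist $g\in G$ and $\zeta\neq 1$ such that
$g^2=\zeta\Id$.
\end{proposition}

\begin{proof}
The group $G$ contains $A(u)$ for $u\in\langle q^3\rangle$ and $B(v)$ for
$v\in\langle -q\rangle$, and these cyclic groups are
$$
\langle q^3\rangle=\begin{cases}
\mu_r&\mbox{if}\;\; 3\nmid r\\
\mu_{r/3}&\mbox{if}\;\; 3\mid r,
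\end{cases}
\qquad
\langle -q\rangle=\begin{cases}
\mu_{2r}&\mbox{if}\;\; r\;\;\mbox{is odd}\\
\mu_r&\mbox{if}\;\; r\equiv 0\pmod 4\\
\mu_{r/2}&\mbox{if}\;\; r\equiv 2\pmod 4.
\end{cases}
$$
Every admissible level falls into one of four cases.

(1) {\em $4\mid r$ and $3\nmid r$.} Both cyclic groups equal $\mu_r$, so
$g=A(-q)B(q^3)$ lies in $G$. By (\ref{second}) we can take $\zeta=q^{-8}$, which
is not $1$ because $r>8$.

(2) {\em $r\equiv\pm 3\pmod 9$ and $r\not\equiv 2\pmod 4$.} Since
$\mu_r=\mu_3\times\mu_{r/3}$, there is a primitive cube root of unity $\omega$
such that $u=\omega^{-1}q$ lies in $\mu_{r/3}=\langle q^3\rangle$. Put
$$
v=\omega q,\qquad \lambda=-\omega^{-1}q^{-2}.
$$
As $v\in\mu_r\subset\langle -q\rangle$, the element $g=A(u)B(v)$ lies in $G$. By
(\ref{third}) we can take $\zeta=\lambda$. This is not $1$, because
$\lambda^{-6}=q^{12}$ and $r>12$.

(3) {\em $r\equiv\pm 3\pmod 9$ and $r\equiv 2\pmod 4$.} Define $\omega$, $u$,
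$v$ and $\lambda$ as in (2). We still have $A(u)\in G$, and now $B(-v)\in G$,
since $-v=\omega\cdot(-q)\in\mu_{r/2}$. Let $F=B(-1)$. This is an involution
which commutes with $B(-q)$, and $B(v)=B(-v)F=FB(-v)$. Identity (\ref{third})
becomes
$$
A(u)B(-v)\cdot FA(u)F\cdot B(-v)=\lambda\Id.
$$
Hence
$$
FA(u)F=\lambda g_0,\qquad\mbox{where}\;\;
g_0=\big(B(-v)A(u)B(-v)\big)^{-1}\in G.
$$
Since $u^3=q^3$, identity (\ref{first}) reads $(A(u)^3B(-q))^2=\Id$.
Conjugating it by $F$ gives
$$
\lambda^6\big(g_0^3B(-q)\big)^2=\Id.
$$
We take $g=g_0^3B(-q)$ and $\zeta=\lambda^{-6}=q^{12}\neq 1$.

(4) {\em $36\mid r$.} Let $\omega=q^{r/3}$ and $X=A(q)$. The group $G$ contains
$A(\varepsilon)$ for $\varepsilon\in\mu_6$ and $B(v)$ for $v\in\mu_r$. For such
$\varepsilon$ and $v$, an identity $(A(\varepsilon q)B(v))^2=\lambda\Id$ implies
$$
XB(v)X=\lambda A(\varepsilon)^{-1}B(v)^{-1}A(\varepsilon)^{-1}\in\lambda G.
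$$
We apply this to (\ref{second}), and to (\ref{third}) for both $\omega$ and
$\omega^{-1}$, and obtain
\begin{align*}
Y_1&:=XB(q^3)X\in q^{-8}G,\\
Y_2&:=XB(\omega q)X\in -\omega^{-1}q^{-2}G,\\
Y_3&:=XB(\omega^{-1}q)X\in-\omega q^{-2}G.
\end{align*}
It follows that
\begin{align}
Y_1Y_2^{-1}&=XB(\omega^{-1}q^2)X^{-1}\in-\omega q^{-6}G,\label{quotient-one}\\
Y_2Y_3^{-1}&=XB(\omega^2)X^{-1}\in\omega G.\label{quotient-two}
\end{align}
The integer $r/6$ is a multiple of $6$, so that
$(\omega^{-1}q^2)^{r/6}=\omega$ and $(-\omega q^{-6})^{r/6}=1$. Raising
(\ref{quotient-one}) to the power $r/6$ thus gives $XB(\omega)X^{-1}\in G$. By
(\ref{quotient-two}), the square of this element lies in $\omega G$ as well as
in $G$. Therefore $\omega\Id\in G$, and we take $g=\omega\Id$ and
$\zeta=\omega^2$.
\end{proof}

Propositions \ref{scalar-to-gate} and \ref{scalars} together prove our main
theorem.

\begin{theorem}\label{main-theorem}
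Let $k\geq 13$, and assume that $k+2$ is divisible by $4$ or congruent to
$\pm 3$ modulo $9$. Then there is a pure braid $\eta\in B_6$ which preserves the
computational subspace $W\subset V_6$ and acts on it, up to an overall phase, as
a controlled phase gate $Z(\zeta)$ with $\zeta\neq 1$. In particular, $\eta$ is
leakage-free and entangling.
\end{theorem}

\begin{remark}
For $k=13$ we are in case (2), with $u=q^6$ and $v=q^{-4}$. Thus
$\eta=(\alpha^2\beta^{-4})^2$, and $\zeta=-q^3$ has order $10$. The braids
$\sigma_1$ and $\sigma_5$ commute with $\alpha$ and $\beta$, and
$\sigma_2\sigma_1^2\sigma_2=\alpha\sigma_1^{-2}$. The braid (\ref{short-braid})
is therefore $\eta\,\sigma_1^{-16}\sigma_5^{-8}$, and it acts on $W$ as
$$
q^{12}\diag(1,\,q^7,\,q^{14},\,-q^9),\qquad q=e^{2\pi i/15}.
$$
For $k=14$ we are in case (1), with $-q=(q^3)^3$ and $q^3=(-q)^{-5}$. Thus
$\eta=(\alpha^3\beta^{-5})^2$, and the gate is $\diag(1,1,1,-1)$.
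\end{remark}

\section{Universal computation without leakage}

In this section $k$ is admissible, and $\eta$ and $\zeta$ are given by Theorem
\ref{main-theorem}. Gates are considered up to an overall phase.

\subsection{One-qubit gates and density}

We identify $H$ with $V_4$ by $h\mapsto(h\otimes\id_1)\circ\iota$. In the path
basis of $V_4$, the projections $E_1$ and $E_2$ are the matrices $e_1$ and $e_2$
of (\ref{small-projections}). The next fact follows from \cite{flw2}, but at our
levels it has a short proof.

\begin{proposition}\label{one-qubit}
The pure braids $\sigma_1^2$ and $\sigma_2^2$ generate a dense subgroup of
$\PU(V_4)$.
\end{proposition}

\begin{proof}
Both have eigenvalues $1$ and $q^2$, so they define rotations of order at least
$r/2>5$ in $\PU(2)\cong\SO(3)$. Their axes are distinct, since $e_1$ and $e_2$
do not commute. A proper closed subgroup of $\SO(3)$ is either conjugate into
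$\mathrm{O}(2)$ or is the rotation group of a regular polyhedron. In the first
case its elements of order greater than $2$ have a common axis, and in the
second it has no element of order greater than $5$.
\end{proof}

We use two results on quantum circuits. By a theorem of Brylinski \& Brylinski
\cite{brylinski}, the one-qubit gates and any one entangling gate generate a
dense subgroup of $\PU(4)$. Since the gates acting on two adjacent qubits
generate $\PU(2^m)$, this gives the following criterion.

\begin{proposition}\label{criterion}
A subgroup of $\PU(H^{\otimes m})$ is dense if it contains a dense group of
one-qubit gates on each factor, and the gate $Z(\zeta)$ on each pair of adjacent
factors.
\end{proposition}

The second result is the Solovay--Kitaev theorem (see \cite{dawson-nielsen}).
Given a finite set which generates a dense subgroup of $\PU(4)$, every element
of $\PU(4)$ is within distance $\epsilon$ of a word of length
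$O(\log^4(1/\epsilon))$ in the generators and their inverses.

\subsection{Registers of $2m+2$ anyons}

For $m\geq 1$, let $W_m\subset V_{2m+2}$ be the span of the paths with
$j_i=\half$ for every odd $i$. The free labels are
$j_2,j_4,\ldots,j_{2m}\in\{0,1\}$, and we have $W_1=V_4$ and $W_2=W$. This is
the usual {\bf dense encoding} of $m$ qubits. To describe its tensor structure,
define vectors $\Phi(\xi_1,\ldots,\xi_m)\in V_{2m+2}$, for $\xi_i\in H$, by
$$
\Phi(\xi_1,\ldots,\xi_m)=(\xi_1\otimes\id_{2m-1})\circ\Phi(\xi_2,\ldots,\xi_m),
$$
starting from $\iota$ when $m=0$. Up to a phase,
$\Phi(h_{x_1},\ldots,h_{x_m})$ is the path in $W_m$ with $j_{2t}=x_t$ for all
$t$. Hence $\Phi$ identifies $H^{\otimes m}$ isometrically with $W_m$.

\begin{theorem}\label{dense-theorem}
Let $k$ be admissible and $m\geq 2$.

(1) The braids in $B_{2m+2}$ which preserve $W_m$ induce a dense subgroup of
$\PU(W_m)\cong\PU(2^m)$.

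(2) A circuit of $N$ gates, each acting on two adjacent qubits, can be
approximated to within $\epsilon$ by a braid which preserves $W_m$ and has
$O(m^2N\log^4(N/\epsilon))$ crossings. The implied constant depends only on $k$.
\end{theorem}

\begin{proof}
Fix $l\in\{1,2\}$ and consider the $l$ consecutive qubits $t,\ldots,t+l-1$.
Since $a$ is self-dual, there is a unique morphism $f'$ from $a$ to a tensor
power of $a$ such that
$$
\Phi(\xi_{t+l},\ldots,\xi_m)=(\id_1\otimes f')\circ\iota.
$$
Let $f:a\to a^{\otimes(2t-1)}$ be obtained by applying
$\xi_{t-1},\ldots,\xi_1$ in turn to the first tensor factor, with $f=\id_1$ if
$t=1$. The definition of $\Phi$ gives
$$
\Phi(\xi_1,\ldots,\xi_m)
=(f\otimes\id_{2l}\otimes f')\circ\Phi(\xi_t,\ldots,\xi_{t+l-1}),
$$
where $f$ and $f'$ do not depend on $\xi_t,\ldots,\xi_{t+l-1}$.

Let $\gamma\in B_{2l+2}$ be a pure braid which preserves $W_l$, and cable its
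first and last strands to match $f$ and $f'$. By (\ref{cabling}), the cable
$\widehat\gamma$ preserves $W_m$. It acts as $\rho(\gamma)|_{W_l}$ on the chosen
qubits, and as the identity on the others.

Taking $l=1$ and using Proposition \ref{one-qubit}, we obtain a dense group of
gates on each qubit. Taking $l=2$ and $\gamma=\eta$, we obtain $Z(\zeta)$ on
each adjacent pair, because $\Phi(h_x,h_y)$ is a multiple of $\ket{xy}$.
Statement (1) now follows from Proposition \ref{criterion}.

On each adjacent pair of qubits we have realised the same five gates, namely
$Z(\zeta)$ and the images of $\sigma_1^2$ and $\sigma_2^2$ on either qubit. They
generate a dense subgroup of $\PU(4)$. Each is given by a cable of a fixed
braid, and so has $O(m^2)$ crossings. Statement (2) follows by applying the
Solovay--Kitaev theorem, with precision $\epsilon/N$, to each gate of the
circuit.
\end{proof}

\subsection{Qubits of four anyons}

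The other standard encoding uses a separate group of four anyons of total spin
$0$ for each qubit. The computational subspace is then
$V_4^{\otimes m}\subset V_{4m}$, and a gate on two adjacent qubits involves only
their eight anyons. We take on $V_4$ the path basis, which is labelled by the
common spin of the first two and of the last two anyons.

\begin{theorem}\label{four-anyon-theorem}
Let $k\geq 28$ and $k+2\equiv\pm 6\pmod{36}$. Then there is a pure braid in
$B_8$ which preserves $V_4\otimes V_4\subset V_8$ and acts on it as $Z(\zeta)$,
with $\zeta\neq 1$. For every $m\geq 2$, the braids in $B_{4m}$ which preserve
$V_4^{\otimes m}$ induce a dense subgroup of $\PU(2^m)$.
\end{theorem}

\begin{proof}
The level is admissible, and $p=r/2$ is odd. Thus $(-q)^p=1$, and
$\rho(\sigma_i)^p=\Id$ by (\ref{jones-rep}). Consequently the pure braid
$$
\gamma=\sigma_1^{p+1}\sigma_2^{p+1}\in B_4
$$
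has the same image as $\sigma_1\sigma_2$. The latter conjugates $\sigma_1$ to
$\sigma_2$, so $\rho(\gamma)$ takes the line $E_1V_4$ to the line $E_2V_4$.
These lines are spanned by $\iota\otimes\iota$ and by
$(\id_1\otimes\iota\otimes\id_1)\circ\iota$, respectively.

Up to phases, the product basis of $V_4\otimes V_4$ consists of the vectors
$$
\psi_{xy}=(h_x\otimes\id_2\otimes h_y')\circ(\iota\otimes\iota).
$$
Let $\widehat\gamma\in B_8$ be obtained by tripling the first and last strands
of $\gamma$. By (\ref{cabling}), $\rho(\widehat\gamma)\psi_{xy}$ is a non-zero
multiple of
$$
(h_x\otimes\iota\otimes h_y')\circ\iota
=(\id_2\otimes f\otimes\id_3)\circ(h_x\otimes h_y')\circ\iota,
$$
where $f=\id_1\otimes\iota:a\to a^{\otimes 3}$. Let $\widehat\eta\in B_8$ be
obtained by tripling the third strand of $\eta$. By (\ref{cabling}) and Theorem
\ref{main-theorem}, the vector just displayed is an eigenvector of
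$\rho(\widehat\eta)$ with eigenvalue $c\,\zeta^{xy}$, where $c$ is independent
of $x$ and $y$. The braid $\widehat\gamma^{-1}\widehat\eta\,\widehat\gamma$
therefore multiplies $\psi_{xy}$ by $c\,\zeta^{xy}$. This proves the first
assertion, and the second follows from Propositions \ref{one-qubit} and
\ref{criterion}.
\end{proof}

\section{Diagonal gates at prime roots of unity}

In this section $r=k+2\geq 5$ is prime, and we return to the space $V_6$. Let
$\mathfrak p$ be the ideal of $\Z[q]$ generated by $1-q$, so that
$\Z[q]/\mathfrak p=\F_r$.

\subsection{Reduction modulo $\mathfrak p$}

We multiply $\ket{xy}$ by $(1+s)^{(x+y)/2}$ and $\nu$ by $(1+s)\sqrt s$, keeping
the same names for the new vectors. This does not affect diagonal matrices.
Formulae (\ref{local-projections}) remain valid, and now
\begin{equation}\label{integral-matrices}
e_2=\frac1{2+s}\begin{pmatrix}1&1+s\\1&1+s\end{pmatrix},\qquad
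E_3|_L=\frac1{1+s}\begin{pmatrix}1&s\\1&s\end{pmatrix}.
\end{equation}
The numbers $2+s=q^{-1}(1+q)^2$ and $1+s=q^{-1}(1+q+q^2)$ are units of $\Z[q]$.
Hence $\rho$ takes values in $\GL(5,\Z[q])$, and has a reduction $\bar\rho$
modulo $\mathfrak p$. It acts on $\overline W\oplus\F_r\nu$, where
$\overline W=\F_r^2\otimes\F_r^2$. Since $s\equiv 2$, all the entries of the two
matrices (\ref{integral-matrices}) are non-zero modulo $\mathfrak p$.

The operators $\bar\rho(\sigma_i)=2E_i-\Id$ are involutions, so $\bar\rho$ is a
representation of the symmetric group $S_6$. It is faithful. Indeed,
$\bar\rho(\sigma_1)\neq\bar\rho(\sigma_5)$, so its kernel is a normal subgroup
which does not contain the alternating group.

We call an endomorphism of $\overline W$ {\bf local} if it has the form
$X\otimes\Id+\Id\otimes Y$. The {\bf compression} of an endomorphism of
$\overline W\oplus\F_r\nu$ is its diagonal block on $\overline W$.

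\begin{proposition}\label{first-order}
Let $M$ be an $\F_r$-linear combination of the identity and of the images under
$\bar\rho$ of the transpositions. If $M\nu\in\F_r\nu$, then the compression of
$M$ is local.
\end{proposition}

\begin{proof}
The identity, and the transpositions inside $\{1,2,3\}$ or inside $\{4,5,6\}$,
preserve $\F_r\nu$ and have local compressions. We may therefore assume that
$$
M=\sum_{i,j=0}^2 m_{ij}\,\bar\rho\big(c^id^j\,(34)\,d^{-j}c^{-i}\big),
\qquad c=(123),\quad d=(456).
$$
The cycles $c$ and $d$ fix $\nu$, and act on $\overline W$ as $C\otimes\Id$ and
$\Id\otimes D$. By (\ref{char-poly}), both $C$ and $D$ have characteristic
polynomial $T^2+T+1$.

The component of $\bar\rho((34))\nu$ in $\overline W$ is a non-zero multiple of
$\ket{11}$. The hypothesis thus says that
\begin{equation}\label{no-leakage}
\sum_{i,j}m_{ij}\,C^i\ket1\otimes D^j\ket1=0.
\end{equation}
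The vector $\ket1$ is an eigenvector of $e_1$ and not of $e_2$, so it is not an
eigenvector of $C$. Hence the three vectors $C^i\ket1$ span $\F_r^2$, and the
only linear relation between them is that their sum is zero. The same holds for
$D$. It follows from (\ref{no-leakage}) that $m_{ij}=m_i'+m_j''$ for some
$m_i',m_j''\in\F_r$.

Let $\Pi=\Id-e_1$. The compression of $\bar\rho((34))$ is diagonal, and so is
the sum of a local endomorphism and a multiple of $\Pi\otimes\Pi$. It remains to
see that
\begin{equation}\label{interaction}
\sum_{i,j}(m_i'+m_j'')\,C^i\Pi C^{-i}\otimes D^j\Pi D^{-j}
\end{equation}
is local. The matrix $\sum_iC^i\Pi C^{-i}$ commutes with the action of $(123)$
and of $(12)$ on $\F_r^2$. It therefore commutes with $e_1$ and $e_2$, and is a
scalar. Likewise $\sum_jD^j\Pi D^{-j}$ is a scalar. Summing the terms in $m_i'$
over $j$, and those in $m_j''$ over $i$, shows that (\ref{interaction}) is local.
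\end{proof}

\subsection{Absence of controlled phase gates}

A root of unity in $\Z[q]$ is determined by its class modulo $\mathfrak p^2$.
This turns Proposition \ref{first-order} into an exact statement about diagonal
gates.

\begin{theorem}\label{prime-theorem}
Let $k+2\geq 5$ be prime. Suppose that $\gamma\in B_6$ satisfies
$\rho(\gamma)\ket{xy}=\lambda_{xy}\ket{xy}$ for all $x,y\in\{0,1\}$. Then
$\lambda_{00}\lambda_{11}=\lambda_{01}\lambda_{10}$, and hence $\gamma$ is not
entangling.
\end{theorem}

\begin{proof}
By unitarity $\rho(\gamma)$ also preserves $\C\nu$, so it is diagonal. Since
$\bar\rho$ is faithful, the permutation of $\gamma$ commutes with $(12)$ and
$(56)$, and so lies in the group generated by $(12)$, $(34)$ and $(56)$. As
$\bar\rho((34))$ is not diagonal, it lies in the group generated by $(12)$ and
$(56)$. Multiplying $\gamma$ by $\sigma_1$ or $\sigma_5$ does not change the
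ratio $\lambda_{00}\lambda_{11}/\lambda_{01}\lambda_{10}$, so we may assume that
$\gamma$ is pure.

Each $\lambda_{xy}$ lies in $\Z[q]$ and satisfies
$\lambda_{xy}\overline{\lambda_{xy}}=1$. The same equation holds for its Galois
conjugates, so by Kronecker's theorem it is a root of unity. It is congruent to
$1$ modulo $\mathfrak p$, and hence $\lambda_{xy}=q^{2n_{xy}}$ with
$n_{xy}\in\F_r$.

The braid $\gamma$ is a product of conjugates of $\sigma_1^{\pm2}$. We have
$$
\rho(\sigma_1^2)=\Id+(q^2-1)(\Id-E_1),
$$
where $q^2-1$ generates $\mathfrak p$, and $\Id-E_1$ reduces to
$\half(\Id-\bar\rho((12)))$. Therefore
$$
\rho(\gamma)\equiv\Id+(q^2-1)M\pmod{\mathfrak p^2},
$$
where $M$ is a linear combination of the identity and of images of
transpositions. The matrix $M$ is diagonal, and its entry at $\ket{xy}$ is
$n_{xy}$. By Proposition \ref{first-order} its compression is local, so
$n_{00}+n_{11}=n_{01}+n_{10}$. This is the required equality, and it says that
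$\rho(\gamma)|_W$ is a tensor product of two diagonal one-qubit gates.
\end{proof}

\end{document}
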